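\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\step}[1]{\smallskip\underline{#1}}

\title[Convergence of SVGD in relative entropy]{Stein Variational Gradient Descent with concentrated kernels: sharp rate and polynomial complexity in relative entropy}
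\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a non-asymptotic guarantee in Kullback--Leibler divergence for Stein Variational Gradient Descent (SVGD) on $\R^d$ with a standard kernel, such as the Gaussian one. The target need not be log-concave and the initial law may be far from it. For $N$ particles and bandwidth $\sigma$, the relative entropy per particle at time $t$ is at most a constant times
\[
\frac{(\log t)^{1+d/2}}{t}+\sigma^\beta+\frac{t}{N\sigma^{d+2}},
\]
where $\beta>0$. No time averaging and no added noise are used. The estimate extends to the discrete algorithm, whose last iterate therefore reaches accuracy $\epsilon$ with polynomially many particles and steps. The first term is sharp, including the power of the logarithm. It is the exact decay rate of the local equation with quadratic mobility, whose convergence to equilibrium was left open by Carrillo, Skrzeczkowski and Warnett. The proof rests on a lower bound for the total dissipation along every single trajectory.
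\end{abstract}

\maketitle

\section{Introduction}

Stein Variational Gradient Descent (SVGD), introduced by Liu and Wang \cite{LW}, samples a probability density $\pi=e^{-V}$ on $\R^d$ with $N$ interacting particles that move without noise. Fix a positive definite kernel $k$ and a bandwidth $\sigma$, and put $k_\sigma=\sigma^{-d}k(\cdot/\sigma)$. A probability measure $\mu$ generates the velocity field
\[
v_\sigma[\mu]=-k_\sigma*(\nabla\mu+\mu\nabla V).
\]
Writing $\mu_{\bx}=\frac1N\sum_i\delta_{x_i}$, the algorithm with step $h$ and its continuous version are
\begin{align}
X^i_{n+1}&=X^i_n+h\,v_\sigma[\mu_{X_n}](X^i_n),\label{eq:alg}\\
\dot X^i_t&=v_\sigma[\mu_{X_t}](X^i_t).\label{eq:ode}
\end{align}

Lu, Lu and Nolen \cite{LLN} proved that the limit $N\to\infty$ is described by
\begin{equation}\label{eq:mf}
\partial_t\rho^\sigma=\dv\big(\rho^\sigma\,k_\sigma*(\nabla\rho^\sigma+\rho^\sigma\nabla V)\big).
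\end{equation}
They also proposed, for concentrated kernels, the local equation
\begin{equation}\label{eq:loc}
\partial_t\rho=\dv\big(\rho\,(\nabla\rho+\rho\nabla V)\big).
\end{equation}
Carrillo, Skrzeczkowski and Warnett \cite{CSW} derived \eqref{eq:loc} from \eqref{eq:mf} by compactness on bounded time intervals. They left open whether its solutions approach $\pi$. Behind their question lies the basic one about the method: how far from $\pi$ is its output, after a given time and with a given number of particles?

Most known answers concern time averages. The entropy dissipated by \eqref{eq:mf} is the squared kernel Stein discrepancy, so the time average of this weak discrepancy is $O(1/t)$ \cite{Liu,Korba}. For finitely many particles, the first rate is due to Shi and Mackey \cite{SM}. Banerjee, Balasubramanian and Ghosal \cite{BBG} then obtained polynomial rates for time averages from an identity for the entropy of the joint law; see also \cite{BBK,TdH1}.

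Rates at a prescribed time are known in special settings. For the mean-field equation, the Stein-log-Sobolev inequality studied in \cite{DNS} was proved in \cite{CSW2} for weighted kernels whose Fourier transform decays quadratically. Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF} treat Riesz kernels on the torus, globally in the Coulomb case and near equilibrium for smoother kernels. For particles, there are results for Gaussian targets with a bilinear kernel \cite{LGBP,BBK} and for dynamics with added Langevin noise \cite{BK}. Teolis and de Hoop \cite{TdH2} obtain a Wasserstein bound for all times, logarithmic in $N$, on compact manifolds and for a kernel built from the Green operator of the target. For the noiseless particle system with a translation-invariant kernel on $\R^d$, we know of no published rate in Kullback--Leibler divergence or in total variation.

We prove such a rate. If $P^N_t$ is the joint law of the particles \eqref{eq:ode}, started independently, then
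\begin{equation}\label{eq:main}
\frac1N\KL(P^N_t\,\|\,\pi^{\otimes N})\le C\Big(r(t)+\sigma^\beta+\frac{t}{N\sigma^{d+2}}\Big),
\qquad r(t):=\frac{(\log t)^{1+d/2}}{t}.
\end{equation}
The same holds for \eqref{eq:alg} with a polynomially small step. We also answer the question of \cite{CSW}: solutions of \eqref{eq:loc} converge to $\pi$, and $r(t)$ is the exact rate for overdispersed data. The form of $r$ has a simple explanation. With quadratic mobility, a density of size $1/t$ needs a time of order $t$ to drain away. It thus persists on a ball of radius $\sqrt{\log t}$, on much of which $\log(\rho/\pi)$ is of order $\log t$.

The proof has two main ideas. The first is to bound the dissipation from below. The identity of \cite{BBG} says that the entropy per particle equals its initial value minus the expected total dissipation, up to a small error. It has been used to bound the dissipation from above. We show that every trajectory which starts near $\rho_0$ dissipates almost all of $\KL(\rho_0\|\pi)$, even though its own entropy is infinite (Proposition \ref{prop:diss}). Either the dissipation already exceeds this amount, or it is bounded and the mollified trajectory nearly solves \eqref{eq:loc}. Deducing convergence of energies from a lower bound on the dissipation is a principle of Sandier and Serfaty \cite{SS}; we need a quantitative and pathwise form of it.

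The second idea is a stability estimate for \eqref{eq:loc} whose constant is polynomial in time (Proposition \ref{prop:stab}). Since $r$ is algebraic, an exponential constant would give only logarithmic rates in $N$. This rules out Gr\"onwall arguments such as those used for particle approximations of the porous medium equation in \cite{Oel,KP}. We start from the classical duality method \cite[Chapter 6]{Vaz} and regularize with a resolvent, in the spirit of \cite{BC}. The new point is the choice of the coefficient in the dual problem. It makes the error vanish except where the difference of the two solutions and its regularization have opposite signs. As a result, the approximate solution needs no upper or lower bound.

We do not claim that the entropy of \eqref{eq:mf} tends to zero for fixed $\sigma$, and \eqref{eq:main} is informative only for $t\ll N\sigma^{d+2}$. The exponent $\beta$ is explicit but very small, and we do not track how $C$ depends on $d$ and $V$.

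Section \ref{sec:main} states the results. Section \ref{sec:unif} contains estimates that are uniform in $\sigma$, among them a weak Stein-log-Sobolev inequality, and Section \ref{sec:loc} finds the decay rate of \eqref{eq:loc}. The commutator argument, the stability estimate and the lower bound on the dissipation occupy Sections \ref{sec:comm}, \ref{sec:stab} and \ref{sec:diss}. The theorems are proved in Section \ref{sec:proof}. Appendix \ref{app:ex} constructs the solution of \eqref{eq:loc}, and Appendix \ref{app:aux} proves two complementary results.

\section{Main results}\label{sec:main}

The following hypotheses are in force unless we say otherwise.

\begin{Ass}\label{ass}\leavevmode
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $V\in C^\infty(\R^d)$, $\int e^{-V}=1$, and there are $L,c_V,C_V>0$ such that $|\nabla^2V|\le L$ and $x\cdot\nabla V(x)\ge c_V|x|^2-C_V$.
\item\label{A2} $k=\omega*\omega$, where $\omega\in H^2(\R^d)$ is continuous and even, $\int\omega=1$, and $0\le\omega(z)\le C(1+|z|)^{-d-2}$.
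\item\label{A3} The initial law is a probability density $\rho_0\in H^1(\R^d)$ with $\rho_0\le C\pi^\theta$ for some $\theta\in(0,1)$.
\end{enumerate}
\end{Ass}

\begin{rem}
Condition \ref{A1} allows multimodal targets, for example finite Gaussian mixtures with a common covariance. Condition \ref{A2} covers Gaussian kernels and Mat\'ern kernels of high order. Every nondegenerate Gaussian satisfies \ref{A3} for some $\theta$, and every compactly supported Lipschitz density does so with $\theta=\frac12$. Omitting the factor $\sigma^{-d}$ from $k_\sigma$, as is usual in practice, only rescales time.
\end{rem}

Since $k\in C^4_b$, \cite[Theorem 2.4]{LLN} gives a unique solution $\rho^\sigma$ of \eqref{eq:mf} with datum $\rho_0$. It is the push-forward of $\rho_0$ by the flow of $v_\sigma[\rho^\sigma_t]$, and $\int V\rho^\sigma_t$ is locally bounded in time. The particles always start independently with law $\rho_0$. We set $\beta=\theta/2500$, without any attempt at optimization.

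\begin{thm}\label{thm:cont}
There is $C>0$ such that for all $N\ge1$, $\sigma\in(0,1)$ and $t\ge2$, the law $P^N_t$ of the solution of \eqref{eq:ode} satisfies \eqref{eq:main}. Moreover,
\[
\KL(\rho^\sigma_t\,\|\,\pi)\le C\big(r(t)+\sigma^\beta\big).
\]
\end{thm}

\begin{thm}\label{thm:disc}
Suppose also that $\rho_0$ has compact support. There are $C,\sigma_0>0$ such that, for all $N\ge1$, $\sigma\le\sigma_0$, $h\le\sigma^{6d+13}$ and $t=nh\in[2,\sigma^{-1/2}]$, estimate \eqref{eq:main} holds with $P^N_t$ replaced by the law of the iterate $X_n$ of \eqref{eq:alg}.
\end{thm}

\begin{cor}\label{cor}
There is a numerical constant $A$ with the following property. In the setting of Theorem \ref{thm:disc}, for every small $\epsilon>0$ one can choose $\sigma$, $h$ and $N,n\le\epsilon^{-Ad}$ so that, for every $i$ and every bounded measurable $f$,
\[
\KL\big(\mathrm{Law}(X^i_n)\,\|\,\pi\big)\le C\epsilon,\qquad
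\E\Big|\frac1N\sum_{j=1}^Nf(X^j_n)-\int f\pi\Big|^2\le C\epsilon\,\|f\|_\infty^2 .
\]
\end{cor}

Following \cite{CSW}, a \emph{weak solution} of \eqref{eq:loc} is a narrowly continuous curve of probability densities that solves the equation in distributions, lies in $L^2(0,T;H^1(B_R))$ for all $T,R$, and satisfies $\nabla\rho+\rho\nabla V\in L^2((0,\infty)\times\R^d)$.

\begin{thm}\label{thm:loc}
Equation \eqref{eq:loc} has exactly one weak solution $\rho$ with datum $\rho_0$, and
\[
\KL(\rho_t\,\|\,\pi)\le C\,r(t)\qquad\text{for }t\ge2.
\]
Suppose also that $\rho_0\ge c\,\pi^{\theta'}$ for some $c>0$ and $\theta'\in(0,1)$. Then there is $c'>0$ such that, for every $t\ge2$, each of the quantities
\[
\KL(\rho_t\,\|\,\pi),\qquad\liminf_{\sigma\to0}\KL(\rho^\sigma_t\,\|\,\pi),\qquad
\liminf_{\sigma\to0,\ N\sigma^{d+2}\to\infty}\frac1N\KL(P^N_t\,\|\,\pi^{\otimes N})
\]
is at least $c'r(t)$.
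\end{thm}

Thus $r$ cannot be improved in Theorem \ref{thm:cont}, for any admissible target and kernel. The simplest example is $\pi=\mathcal N(0,I)$ with $\rho_0=\mathcal N(0,2I)$.

We add two complements. The first applies to all the solutions obtained in \cite[Theorem 2.9]{CSW}, so it settles the qualitative question under the hypotheses made there. The second shows that no fixed bandwidth improves on the rate $1/t$ by more than logarithms.

\begin{prop}\label{prop:aux}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item In place of Assumption \ref{ass}, suppose only that $V\in C^1$ and $\int e^{-V}=1$. Every weak solution of \eqref{eq:loc} with $\sup_t\KL(\rho_t\|\pi)<\infty$ converges narrowly to $\pi$ as $t\to\infty$.
\item Under Assumption \ref{ass}, suppose that $W_\infty(\rho_0,\pi)=\infty$, as is the case when $\rho_0$ has compact support. Then $\int_1^\infty\big(\KL(\rho^\sigma_t\|\pi)/t\big)^{1/2}\dd t=\infty$ for every $\sigma>0$.
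\end{enumerate}
\end{prop}

\subsection{Notation}
The constants $c,C>0$ depend only on $d,V,\omega,\rho_0,\theta$, and on $\theta'$ where it occurs. We always take $\sigma\in(0,1)$ and $T\ge2$. The norms of $L^p(\R^d)$ and $L^p((0,T)\times\R^d)$ are $\|\cdot\|_p$ and $\|\cdot\|_{L^p_{t,x}}$. We put $\omega_\sigma=\sigma^{-d}\omega(\cdot/\sigma)$ and
\[
H(u)=\KL(u\|\pi),\qquad g(u)=\nabla u+u\nabla V,\qquad\cE(u)=\|u\|_{H^1}^2+\|u\nabla V\|_2^2 .
\]
For a probability measure $\mu$ with finite first moment, let
\[
G_\sigma[\mu]=\nabla\omega_\sigma*\mu+\omega_\sigma*(\mu\nabla V),\qquad D_\sigma(\mu)=\|G_\sigma[\mu]\|_2^2 .
\]
We call $D_\sigma$ the dissipation. The field $v=v_\sigma[\mu]$ equals $-\omega_\sigma*G_\sigma[\mu]$, so
\begin{equation}\label{eq:stein}
\int(\dv v-v\cdot\nabla V)\dd\mu=D_\sigma(\mu),\qquad\|v\|_\infty^2\le C\sigma^{-d}D_\sigma(\mu).
\end{equation}
We use freely the following consequences of \ref{A1}:
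\[
c|x|^2-C\le V,\ |\nabla V|^2\le C(1+|x|^2),\qquad\int|x|^2u\le C(1+H(u)).
\]
Here both bounds in the first statement apply to $V$ and to $|\nabla V|^2$. The second statement follows from the entropy inequality $\int fu\le H(u)+\log\int e^f\pi$. Finally, $\chi_R=\chi_1(\cdot/R)$ is a smooth, radial, nonincreasing cutoff, equal to $1$ on $B_R$ and to $0$ outside $B_{2R}$.

\section{Uniform estimates}\label{sec:unif}

We first show that the dissipation controls $\cE$ on the whole space. A local estimate of this kind is proved in \cite[Section 3]{CSW}.

\begin{lem}\label{lem:energy}
If $u\in H^1_{\rm loc}$ and $g(u)\in L^2$, then $\cE(u)$ is finite and
\begin{equation}\label{eq:energy}
\cE(u)\le\|g(u)\|_2^2+C\|u\|_2^2 .
\end{equation}
If $u$ is also a probability density, then $\cE(u)\le C(1+\|g(u)\|_2^2)$.
\end{lem}

\begin{proof}
For large $R$ we have $\nabla\chi_R\cdot\nabla V\le0$. Expanding the square and integrating the cross term by parts gives
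\[
\int\chi_R|g(u)|^2\ge\int\chi_R\big(|\nabla u|^2+u^2(|\nabla V|^2-\Delta V)\big).
\]
Outside a compact set, $|\nabla V|^2-\Delta V\ge\frac12(1+|\nabla V|^2)$. Letting $R\to\infty$ shows that $\cE(u)<\infty$ and proves \eqref{eq:energy}. For a probability density, Nash's inequality gives
\begin{equation}\label{eq:nash}
\|u\|_2^2\le\gamma\,\|\nabla u\|_2^2+C_\gamma\qquad\text{for all }\gamma>0,
\end{equation}
and the last term of \eqref{eq:energy} can be absorbed.
\end{proof}

\begin{lem}\label{lem:moll}
Let $\mu$ be a probability measure with finite first moment. Put $\tilde\omega(z)=(1+|z|)\omega(z)$, $u=\omega_\sigma*\mu$ and $\tilde u=\tilde\omega_\sigma*\mu$. Then
\[
\|\tilde u\|_2\le C\|u\|_2,\qquad\|G_\sigma[\mu]-g(u)\|_2\le C\sigma\|u\|_2,\qquad\cE(u)\le C(1+D_\sigma(\mu)).
\]
\end{lem}

\begin{proof}
We have $\omega\ge c$ on some cube, and $\tilde\omega\le C(1+|z|)^{-d-1}$. Tiling $\R^d$ by translates of the cube, we get $\tilde\omega\le\sum_jc_j\,\omega(\cdot-a_j)$ with $c_j\ge0$ and $\sum_jc_j<\infty$. Hence $\tilde u\le\sum_jc_j\,u(\cdot-\sigma a_j)$, which proves the first bound. The second follows from $|\omega_\sigma*(\mu\nabla V)-u\nabla V|\le L\sigma\tilde u$. Now \eqref{eq:energy} gives $\cE(u)\le2D_\sigma(\mu)+C\|u\|_2^2$, and we conclude by \eqref{eq:nash}.
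\end{proof}

The next inequality takes the place of the Stein-log-Sobolev inequality. Weak inequalities of this type are a standard route to algebraic decay; see \cite{CGG}, and \cite{DGGW} for weighted porous medium equations.

\begin{lem}[Weak Stein-log-Sobolev inequality]\label{lem:wslsi}
Let $u\in H^1_{\rm loc}$ be a probability density with $H(u)\le H_*$. For all $R\ge1$, with $C$ depending also on $H_*$,
\[
H(u)\le CR^{1+d/2}\|g(u)\|_2+C\int_{|x|>R}|x|^2(u+\pi).
\]
\end{lem}

\begin{proof}
Since $H(u)\le H_*$, we may assume $\|g(u)\|_2\le1$. We first claim that $\|w\|_2\le C\|g(w)\|_2$ whenever $\cE(w)<\infty$ and $\int w\pi=0$. Otherwise there are such $w_n$ with $\|w_n\|_2=1$ and $g(w_n)\to0$. By \eqref{eq:energy} they are bounded in $H^1$ and in $L^2(|x|^2\dd x)$, so a subsequence converges in $L^2$. The limit satisfies $g(w)=0$. It is thus a nonzero multiple of $\pi$ orthogonal to $\pi$, which is absurd.

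Let $\lambda=\int u\pi/\int\pi^2$, $q=\lambda\pi$ and $w=u-q$. Then $g(w)=g(u)$, so the claim and \eqref{eq:energy} give
\begin{equation}\label{eq:poinc}
\int(1+|x|^2)w^2\le C\|g(u)\|_2^2 .
\end{equation}
Clearly $\lambda\le C$. Also $\lambda\ge c$, because $\int u\pi\ge\exp(-\int Vu)$ by Jensen's inequality.

Put $\Phi(u,q)=u\log(u/q)-u+q\ge0$. We have $\int\Phi(u,q)=H(u)+\lambda-1-\log\lambda\ge H(u)$. Moreover $\Phi(u,q)\le|w|(1+\log_+(u/q))$, and
\[
\log_+(u/q)\le u+\log_+(1/q)\le|w|+C(1+|x|^2).
\]
Therefore $H(u)\le\|w\|_2^2+C\int(1+|x|^2)|w|$. The first term is at most $C\|g(u)\|_2$ by \eqref{eq:poinc}. In the second we use Cauchy--Schwarz and \eqref{eq:poinc} on $B_R$, and $|w|\le u+C\pi$ outside.
\end{proof}

\section{Decay for the local equation}\label{sec:loc}

From now on, $\rho$ is the solution given by the next proposition, which is proved in Appendix \ref{app:ex}. We abbreviate $g=g(\rho)$.

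\begin{prop}\label{prop:ex}
There is a weak solution $\rho$ of \eqref{eq:loc} with datum $\rho_0$ such that:
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $\sup_tH(\rho_t)+\int_0^\infty\|g\|_2^2\dd t\le C$;
\item\label{L2} $\rho_t\le C(1+t)\pi^\theta$;
\item\label{L3} $\|\partial_t\rho\|_{L^2_{t,x}}^2+\|\nabla\rho\|_{L^4_{t,x}}^4\le CT^4$ for all $T\ge2$;
\item\label{L4} if $\rho_0\ge c\pi^{\theta'}$ with $\theta'\in(0,1)$, then $\rho_t\ge\frac{c}{t}\big(1-\frac{\theta'V}{\log t}\big)$ for $t\ge e$, with a new constant $c$.
\end{enumerate}
\end{prop}

By \ref{L1} and Lemma \ref{lem:energy}, $\int_0^T\cE(\rho_t)\dd t\le CT$. We next approximate $g$ by a field with square integrable divergence that carries almost all of the dissipation.

\begin{lem}\label{lem:b}
For $\eta>0$, let $b=\frac{\rho}{\rho+\eta}\,g$. For all $t\le T$,
\begin{gather}
\Big|H(\rho_0)-H(\rho_t)-\int_0^t\!\!\int b\cdot g\Big|\le C\sqrt{\eta T},\label{eq:b1}\\
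\|\dv b\|_{L^2_{t,x}}+\big\||b|\,|\nabla V|\big\|_{L^2_{t,x}}\le CT^2/\eta.\label{eq:b2}
\end{gather}
In particular, $H(\rho_t)=H(\rho_0)-\int_0^t\|g\|_2^2\dd s$.
\end{lem}

\begin{proof}
Let $\Psi(s)=(s+\eta)\log(s+\eta)-\eta\log\eta$. Up to an additive constant, $\Psi'(\rho)$ equals $\log(1+\rho/\eta)$, which lies in $L^2(0,T;H^1)$. Both $\rho g$ and $\partial_t\rho=\dv(\rho g)$ lie in $L^2_{t,x}$, so we may test the equation with this function. By \ref{L2} we may also test with $V$. Since mass is conserved,
\[
\frac{\mathrm d}{\mathrm dt}\int\big(\Psi(\rho)+V\rho\big)=-\int\rho g\cdot\Big(\frac{\nabla\rho}{\rho+\eta}+\nabla V\Big)=-\int b\cdot(g+\eta\nabla V).
\]
We have $0\le\Psi(s)-s\log s=\int_0^s\log(1+\eta/y)\dd y\le2\sqrt{\eta s}$, and $\int\sqrt{\rho_t}\le C\sqrt T$ by \ref{L2}. Also $\eta|b|\le\sqrt{\eta\rho}\,|g|$, so \ref{L1} gives $\eta\int_0^T\!\int|b||\nabla V|\le C\sqrt{\eta T}$. This proves \eqref{eq:b1}. The entropy identity follows as $\eta\to0$, because $g=0$ a.e.\ on $\{\rho=0\}$.

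For \eqref{eq:b2}, we note that
\[
\eta|\dv b|\le|\partial_t\rho|+|\nabla\rho|^2+\rho|\nabla V||\nabla\rho|,\qquad\eta|b||\nabla V|\le\rho|\nabla V||g|.
\]
Since $\rho|\nabla V|\le CT$ by \ref{L2}, the claim follows from \ref{L1} and \ref{L3}.
\end{proof}

\begin{lem}\label{lem:rate}
For $T\ge2$ we have $H(\rho_T)\le Cr(T)$. If $\rho_0\ge c\pi^{\theta'}$ with $\theta'\in(0,1)$, then also $H(\rho_T)\ge c'r(T)$.
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:wslsi} with $R=C_1\sqrt{\log T}$. If $C_1$ is large, \ref{L2} bounds the tail term by $CTe^{-cR^2}\le1/T$ on $[0,T]$. If $H(\rho_T)\le2/T$ we are done. Otherwise $H(\rho_t)\ge2/T$ on $[0,T]$, so the tail term can be absorbed, and
\[
\frac{\mathrm d}{\mathrm dt}H(\rho_t)=-\|g\|_2^2\le-cR^{-d-2}H(\rho_t)^2 .
\]
Integrating gives $H(\rho_T)\le CR^{d+2}/T$.

For the lower bound, fix $1<\lambda_1<\lambda_2<1/\theta'$ and let $U=\{\lambda_1\log T\le V\le\lambda_2\log T\}$. On $U$ we have $\pi\le T^{-\lambda_1}$, and $\rho_T\ge c/T$ by \ref{L4}. Hence $\Phi(\rho_T,\pi)\ge c\log T/T$ on $U$ for large $T$. Pick a point where $V=\frac12(\lambda_1+\lambda_2)\log T$. Within distance $\sqrt{\log T}$ of it we have $|\nabla V|\le C\sqrt{\log T}$, so $U$ contains a ball of radius $c\sqrt{\log T}$. Thus $H(\rho_T)=\int\Phi(\rho_T,\pi)\ge cr(T)$ for large $T$. The remaining $T\ge2$ are covered by monotonicity.
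\end{proof}

\section{Commutator argument}\label{sec:comm}

We show that mollified SVGD trajectories solve \eqref{eq:loc} up to a small error. Let $\cX$ be the space of $C^1$ functions with finite norm
\[
\|\varphi\|_{\cX}=\|\varphi\|_\infty+\|\nabla\varphi\|_\infty+[\nabla\varphi]_{C^{1/2}}.
\]
A \emph{test function} on $[0,t]$ has the form $\varphi_s=\varphi_0+\int_0^s\dot\varphi$, where $\varphi_0\in\cX$ and $\dot\varphi$ is jointly measurable with $\sup_s\|\dot\varphi_s\|_{\cX}<\infty$.

\begin{defn}
A curve $(u_t)_{t\le T}$ of probability densities with $\int_0^T\cE(u_t)\dd t<\infty$ is an \emph{$\eps$-solution} if, for all $t\le T$ and all test functions on $[0,t]$,
\begin{equation}\label{eq:eps}
\Big|\int\varphi_tu_t-\int\varphi_0\rho_0-\int_0^t\!\!\int\big(\dot\varphi\,u-u\,g(u)\cdot\nabla\varphi\big)\Big|\le\eps\sup_{s\le t}\|\varphi_s\|_{\cX}.
\end{equation}
\end{defn}

Every weak solution $u$ with datum $\rho_0$ is a $0$-solution. Indeed, Lemma \ref{lem:energy} gives $\int_0^T\cE(u_t)\dd t<\infty$. The flux $u\,g(u)$ is therefore integrable, and test functions can be truncated and mollified.

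To treat \eqref{eq:alg}, \eqref{eq:ode} and \eqref{eq:mf} together, we call a curve $(\mu_t)_{t\le T}$ \emph{admissible} if $\mu_t=(Y_t)_\#\mathsf m$, where $\mathsf m$ is a probability measure on a set of labels, $Y_0\in L^1(\mathsf m)$, the paths $t\mapsto Y_t$ are uniformly Lipschitz, and
\begin{equation}\label{eq:adm}
\int\big|\dot Y_t-v_\sigma[\mu_t](Y_t)\big|\dd\mathsf m\le\sigma\qquad\text{for a.e. }t.
\end{equation}
Its initial error is $\eps_0=\|\omega_\sigma*(\mu_0-\rho_0)\|_1$.

\begin{lem}\label{lem:comm}
If $(\mu_t)$ is admissible, then $u_t=\omega_\sigma*\mu_t$ is an $\eps$-solution with
\[
\eps=\eps_0+C\sigma^{1/2}\int_0^T\big(1+D_\sigma(\mu_t)\big)\dd t .
\]
\end{lem}

\begin{proof}
The energy is finite by Lemma \ref{lem:moll}. Let $\sup_s\|\varphi_s\|_{\cX}\le1$ and $w=\omega_\sigma*\nabla\varphi$. We apply the chain rule to $(\omega_\sigma*\varphi_s)(Y_s)$ and use \eqref{eq:adm} and $v_\sigma=-\omega_\sigma*G_\sigma$. This gives
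\[
\Big|\int\varphi_tu_t-\int\varphi_0u_0-\int_0^t\!\!\int\big(\dot\varphi\,u-(\omega_\sigma*(w\mu))\cdot G_\sigma[\mu]\big)\Big|\le\sigma T .
\]
Replacing $u_0$ by $\rho_0$ costs at most $\eps_0+C\sigma$. Next,
\[
|w(y)-\nabla\varphi(x)|\le C\sigma^{1/2}+|x-y|^{1/2}\le C\sigma^{1/2}\big(1+|x-y|/\sigma\big).
\]
Integrating against $\omega_\sigma(x-y)\dd\mu(y)$ gives $|\omega_\sigma*(w\mu)-u\nabla\varphi|\le C\sigma^{1/2}\tilde u$. By Lemma \ref{lem:moll},
\begin{align*}
\Big|\int(\omega_\sigma*(w\mu))\cdot G_\sigma[\mu]-\int u\,g(u)\cdot\nabla\varphi\Big|
&\le C\sigma^{1/2}\|u\|_2\|G_\sigma[\mu]\|_2+C\sigma\|u\|_2^2\\
&\le C\sigma^{1/2}\big(1+D_\sigma(\mu)\big).\qedhere
\end{align*}
\end{proof}

\section{Stability with polynomial growth in time}\label{sec:stab}

Let $\cL=\Delta-2\nabla V\cdot\nabla$. If $\cE(u)<\infty$, $\varphi\in\cX$ and $\Delta\varphi\in L^\infty$, an integration by parts gives
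\begin{equation}\label{eq:L}
-\int u\,g(u)\cdot\nabla\varphi=\frac12\int u^2\cL\varphi .
\end{equation}
We realize $\cL$ as the self-adjoint generator of the Dirichlet form $\int|\nabla\psi|^2\dd\nu$ on $L^2(\nu)$, where $\nu=\pi^2\dd x$. The scalar product and norm of this space are $\langle\cdot,\cdot\rangle_\nu$ and $\|\cdot\|_\nu$. For $\tau>0$ put
\[
J=(I-\tau\cL)^{-1},\qquad\cL_\tau=\cL J=(J-I)/\tau .
\]
The operator $J$ is self-adjoint, preserves positivity and fixes constants. By the spectral theorem,
\begin{equation}\label{eq:spec}
\|\psi-J\psi\|_\nu\le\sqrt\tau\,\|\nabla\psi\|_\nu,\qquad0\le\langle\psi,-\cL_\tau\psi\rangle_\nu\le\|\nabla\psi\|_\nu^2 .
\end{equation}

\begin{prop}\label{prop:stab}
Let $u$ be an $\eps$-solution on $[0,T]$ with $\int_0^T\cE(u_t)\dd t\le KT$. Then, with $C$ depending also on $K$,
\[
\|u-\rho\|_{L^1_{t,x}}\le CT^2\eps^{\theta/64}.
\]
\end{prop}

\begin{proof}
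We may assume $0<\eps\le e^{-16}$. Write $\eps=e^{-16\Lambda}$ with $\Lambda\ge1$, and set
\[
\tau=e^{-20\Lambda},\qquad\delta=u-\rho,\qquad m=\tfrac12(u+\rho),\qquad F=m\delta=\tfrac12(u^2-\rho^2).
\]
Let $\mathsf e(t)=\cE(u_t)+\cE(\rho_t)$, so that $\int_0^T\mathsf e\le CT$. The strategy is as follows. Errors from the region $\{V\ge\Lambda\}$ are estimated with the maximum principle for a dual problem. The regularization error is estimated in $L^2(\nu)$. There we lose powers of $e^\Lambda$, which the choice of $\tau$ compensates.

\step{Step 1: Tails.} Let $W=e^{\theta V/2}$, $S=e^{\theta\Lambda}$ and $\phi=W/(1+W/S)$. We have $W(1+W/S)^{-2}\le S\min(1,S/W)$ and $|\nabla V|^2\le C(1+V_+)$. Hence $\|\phi\|_{W^{2,\infty}}\le CS\Lambda$, and so $\eps\|\phi\|_{\cX}\le C$. As $\phi$ is a concave function of $W$,
\[
\cL\phi\le\frac{\theta}{2}\,\frac{W}{(1+W/S)^2}\Big(\Delta V-\big(2-\tfrac\theta2\big)|\nabla V|^2\Big)\le C-\frac{c\,W}{(1+W/S)^2}.
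\]
By \ref{A3}, $\int\phi\rho_0\le C$. We insert $\phi$ in \eqref{eq:eps} and use \eqref{eq:L}. On $\mathcal A=\{\Lambda\le V\le2\Lambda\}$ we have $e^{\theta\Lambda/2}\le W\le S$. The same argument applies to $\rho$, and we obtain
\begin{equation}\label{eq:tail}
\sup_{t\le T}\int_{\{V\ge\Lambda\}}(u_t+\rho_t)+\int_0^T\!\!\int_{\mathcal A}(u^2+\rho^2)\le CTe^{-\theta\Lambda/2}.
\end{equation}

\step{Step 2: Localization.} Let $\chi=\Xi(V/\Lambda)$, where $\Xi:\R\to[0,1]$ is smooth, $\Xi=1$ on $(-\infty,1]$ and $\Xi=0$ on $[2,\infty)$. Then $\nabla\chi$, $\nabla^2\chi$ and $\cL\chi$ are bounded by $C$ and vanish outside $\mathcal A$. Put $\zeta=\chi\delta/\pi^2$. Since $\pi\ge e^{-2\Lambda}$ on the support of $\chi$, we have
\[
\|\nabla\zeta\|_\nu=\big\|\pi^{-1}\big(\nabla(\chi\delta)+2\chi\delta\nabla V\big)\big\|_2\le Ce^{2\Lambda}\sqrt{\mathsf e}.
\]
Moreover $\zeta\ge-\chi\rho/\pi^2$. From \eqref{eq:spec} and \ref{L2} we deduce
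\begin{equation}\label{eq:zeta}
\|\zeta-J\zeta\|_\nu\le Ce^{-8\Lambda}\sqrt{\mathsf e},\qquad\min(\zeta,J\zeta)\ge-CTe^{4\Lambda}.
\end{equation}
We also need the bound
\begin{equation}\label{eq:ell}
\|\chi J\psi\|_{\cX}\le C\tau^{-3/4}\|\psi\|_\infty .
\end{equation}
To see it, let $\|\psi\|_\infty\le1$, so that $|J\psi|\le1$ and $|\cL J\psi|\le2/\tau$. Rescale a ball of radius $\sqrt\tau$ centered in $\{V\le2\Lambda\}$ to unit size. The rescaled drift $2\sqrt\tau\,\nabla V$ and the rescaled right-hand side are bounded by $C$. The interior $W^{2,2d}$ estimate and Morrey's embedding then give $|\nabla J\psi|\le C\tau^{-1/2}$ and $[\nabla J\psi]_{C^{1/2}}\le C\tau^{-3/4}$ on the concentric ball of half the radius. These imply \eqref{eq:ell}.

\step{Step 3: The dual problem.} Fix $t\le T$ with $\mathsf e(t)<\infty$. For $\lambda\in(0,1)$, define the bounded nonnegative coefficient
\[
a=\frac{m|\zeta|}{|J\zeta|+\lambda}\,\one_{\{u\le1/\lambda\}} .
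\]
Let $\psi_t$ be the truncation of $e^\Lambda\chi\delta_t$ to $[-1,1]$, and solve $\partial_s\psi+a\cL_\tau\psi=0$ backward on $[0,t]$. This is a linear equation with a bounded operator, equivalent to
\[
\psi_s=e^{-\int_s^ta/\tau}\,\psi_t+\int_s^t\frac{a_y}{\tau}\,e^{-\int_s^ya/\tau}\,J\psi_y\dd y .
\]
The right-hand side is a convex combination, so Picard iteration gives $|\psi|\le1$. Furthermore, $\frac{\mathrm d}{\mathrm ds}\langle\psi,-\cL_\tau\psi\rangle_\nu=2\int a(\cL_\tau\psi)^2\dd\nu$. By \eqref{eq:spec},
\begin{equation}\label{eq:dual}
\int_0^t\!\!\int a\,(\cL_\tau\psi)^2\dd\nu\dd s\le\|\nabla\psi_t\|_\nu^2\le Ce^{2\Lambda}\mathsf e(t).
\end{equation}

By \eqref{eq:ell}, $\varphi=\chi J\psi$ is a test function and $\eps\|\varphi_s\|_{\cX}\le Ce^{-\Lambda}$. Subtracting the formulations \eqref{eq:eps} for $u$ and $\rho$, we get
\[
\int\varphi_t\delta_t\le\int_0^t\!\!\int\big(\dot\varphi\,\delta+F\cL\varphi\big)+Ce^{-\Lambda}.
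\]
Since $J$ is self-adjoint, $\int\varphi_t\delta_t=\langle J\zeta_t,\psi_t\rangle_\nu$ and $\int\dot\varphi\,\delta=-\langle aJ\zeta,\cL_\tau\psi\rangle_\nu$. Also
\[
\int F\cL\varphi=\langle m\zeta,\cL_\tau\psi\rangle_\nu+\int J\psi\,\big(F\cL\chi-2\dv(F\nabla\chi)\big).
\]
The last integral is at most $C\int_{\mathcal A}(|F|+|\nabla F|)$. By Cauchy--Schwarz and \eqref{eq:tail}, its time integral is at most $CTe^{-\theta\Lambda/4}$. Thus
\begin{equation}\label{eq:dualid}
\langle J\zeta_t,\psi_t\rangle_\nu\le\int_0^t\langle m\zeta-aJ\zeta,\cL_\tau\psi\rangle_\nu\dd s+CTe^{-\theta\Lambda/4}.
\end{equation}

\step{Step 4: The regularization error.} The set $\{u>1/\lambda\}$ contributes at most $\frac2\tau\iint_{\{u>1/\lambda\}}|F|$ to the integral in \eqref{eq:dualid}, and this tends to zero with $\lambda$. On the complement, $|m\zeta-aJ\zeta|$ equals $a\lambda$ where $\zeta\,J\zeta\ge0$, and $a(2|J\zeta|+\lambda)$ where $\zeta\,J\zeta<0$. In both cases
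\[
|m\zeta-aJ\zeta|^2\le4a\,\big(m\,(\zeta\,J\zeta)_-+\lambda m|\zeta|\big).
\]
When $\zeta$ and $J\zeta$ have opposite signs, the negative one is bounded by \eqref{eq:zeta}, and the positive one is at most $|\zeta-J\zeta|$. Hence
\[
\int_0^T\!\!\int m\,(\zeta\,J\zeta)_-\dd\nu\dd s\le CTe^{4\Lambda}\int_0^T\|m\|_\nu\|\zeta-J\zeta\|_\nu\dd s\le CT^2e^{-4\Lambda}.
\]
Moreover $\iint m|\zeta|\dd\nu\dd s\le\iint|F|<\infty$. We apply Cauchy--Schwarz and \eqref{eq:dual} in \eqref{eq:dualid}, whose left-hand side does not depend on $\lambda$. Letting $\lambda\to0$ gives
\[
\langle J\zeta_t,\psi_t\rangle_\nu\le CTe^{-\Lambda}\sqrt{\mathsf e(t)}+CTe^{-\theta\Lambda/4}.
\]

\step{Step 5: Conclusion.} The support of $\chi$ has measure at most $C\Lambda^{d/2}$. By the choice of $\psi_t$ and by \eqref{eq:zeta},
\[
\langle J\zeta_t,\psi_t\rangle_\nu\ge\int\chi|\delta_t|-C\Lambda^{d/2}e^{-\Lambda}-Ce^{-8\Lambda}\sqrt{\mathsf e(t)} .
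\]
Together with Step 4 and \eqref{eq:tail}, this yields $\|\delta_t\|_1\le CTe^{-\theta\Lambda/4}\big(1+\sqrt{\mathsf e(t)}\big)$. We integrate in $t$ and note that $e^{-\theta\Lambda/4}=\eps^{\theta/64}$.
\end{proof}

\section{Lower bound on the dissipation}\label{sec:diss}

The next estimate is deterministic. It involves no entropy of $\mu_t$, and so it applies to empirical measures.

\begin{prop}\label{prop:diss}
Every admissible curve on $[0,T]$ satisfies
\[
\int_0^TD_\sigma(\mu_t)\dd t\ge H(\rho_0)-H(\rho_T)-CT^2\big(\eps_0+\sigma^{1/2}\big)^{\theta/384}.
\]
\end{prop}

\begin{proof}
\step{Step 1: Reduction to the local dissipation.} If the left-hand side exceeds $H(\rho_0)$, there is nothing to prove. Otherwise, let $u=\omega_\sigma*\mu$. By Lemmas \ref{lem:moll} and \ref{lem:comm}, $\int_0^T\cE(u_t)\dd t\le CT$ and $u$ is an $\eps$-solution with $\eps=CT(\eps_0+\sigma^{1/2})$. Lemma \ref{lem:moll} also gives
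\[
\int_0^TD_\sigma(\mu_t)\dd t\ge\|g(u)\|_{L^2_{t,x}}^2-C\sigma T .
\]
It is therefore enough to show that
\begin{equation}\label{eq:lsc}
\|g(u)\|_{L^2_{t,x}}^2\ge H(\rho_0)-H(\rho_T)-CT^{3/2}\eps^{\theta/384}.
\end{equation}

\step{Step 2: Truncation.} Let $M=2\|\rho\|_{L^\infty_{t,x}}\le CT$ and $\bar u=\min(u,M)$. Put
\[
\bar g=g(u)\one_{\{u<M\}}=g(\bar u)-M\one_{\{u\ge M\}}\nabla V .
\]
We have $|\bar u-\rho|\le\min(M,|u-\rho|)$, and $|u-\rho|\ge M/2$ on $\{u\ge M\}$. By Proposition \ref{prop:stab},
\begin{equation}\label{eq:trunc}
\|\bar u-\rho\|_{L^2_{t,x}}^2+\|M\one_{\{u\ge M\}}\|_{L^2_{t,x}}^2\le3M\|u-\rho\|_{L^1_{t,x}}\le CT^3\eps^{\theta/64}.
\end{equation}

\step{Step 3: Proof of \eqref{eq:lsc}.} Take $b$ from Lemma \ref{lem:b}. Since $|b|^2\le b\cdot g$,
\[
|g(u)|^2\ge|\bar g|^2\ge2b\cdot\bar g-|b|^2\ge b\cdot g+2b\cdot(\bar g-g).
\]
An integration by parts gives
\[
\int b\cdot(\bar g-g)=\int(\bar u-\rho)(b\cdot\nabla V-\dv b)-\int M\one_{\{u\ge M\}}\,b\cdot\nabla V .
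\]
Using \eqref{eq:b1}, \eqref{eq:b2} and \eqref{eq:trunc}, we arrive at
\[
\|g(u)\|_{L^2_{t,x}}^2\ge H(\rho_0)-H(\rho_T)-C\sqrt{\eta T}-C\eta^{-1}T^{7/2}\eps^{\theta/128}.
\]
The choice $\eta=T^2\eps^{\theta/192}$ proves \eqref{eq:lsc}.
\end{proof}

\section{Proof of Theorems \ref{thm:cont}, \ref{thm:disc} and \ref{thm:loc}}\label{sec:proof}

Step 1 rederives the entropy identity of \cite{BBG} in our notation. Step 2 combines it with Proposition \ref{prop:diss} to prove Theorem \ref{thm:cont}. Steps 3 and 4 treat the discrete algorithm, and Step 5 completes the proof of Theorem \ref{thm:loc}. We write $\bv(\bx)=(v_\sigma[\mu_{\bx}](x_i))_{i\le N}$ and $H_N(t)=\frac1N\KL(P^N_t\|\pi^{\otimes N})$.

\step{Step 1: Entropy identities.} For any $\mu$ with finite first moment and $u=\omega_\sigma*\mu$,
\begin{equation}\label{eq:lyap}
\int v_\sigma[\mu]\cdot\nabla V\dd\mu=-\int G_\sigma[\mu]\cdot(G_\sigma[\mu]-\nabla u)\le-\tfrac12D_\sigma(\mu)+C\sigma^{-d-2},
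\end{equation}
because $\|\nabla u\|_2\le\|\nabla\omega_\sigma\|_2$. Thus $\sum_iV(X^i_t)$ grows at most linearly, and the $C^1$ flow of \eqref{eq:ode} exists for all $t\ge0$. The coordinate $x_i$ enters $\bv_i$ both as the evaluation point and through $\mu_{\bx}$. By \eqref{eq:stein} and $\nabla k(0)=0$,
\begin{equation}\label{eq:div}
\dv\bv(\bx)-\sum_i\nabla V(x_i)\cdot\bv_i(\bx)=ND_\sigma(\mu_{\bx})+\Delta k_\sigma(0)-k_\sigma(0)\int\Delta V\dd\mu_{\bx}.
\end{equation}
The last two terms are bounded by $C\sigma^{-d-2}$. By Liouville's formula, the left-hand side at $X_t$ equals $-\frac{\mathrm d}{\mathrm dt}\log\frac{P^N_t}{\pi^{\otimes N}}(X_t)$. We integrate in time and take expectations. Since $D_\sigma\ge0$ and $H_N\ge0$, all terms are finite, and
\begin{equation}\label{eq:HN}
\Big|H_N(t)-H(\rho_0)+\E\int_0^tD_\sigma(\mu_{X_s})\dd s\Big|\le\frac{Ct}{N\sigma^{d+2}}.
\end{equation}
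Liouville's formula for the flow of $v_\sigma[\rho^\sigma_t]$, together with \eqref{eq:stein}, gives in the same way
\begin{equation}\label{eq:Hmf}
H(\rho^\sigma_t)=H(\rho_0)-\int_0^tD_\sigma(\rho^\sigma_s)\dd s .
\end{equation}

\step{Step 2: Proof of Theorem \ref{thm:cont}.} If $N\sigma^{d+2}\le1$, then \eqref{eq:main} follows from \eqref{eq:HN}. Assume $N\sigma^{d+2}>1$. We have $(\omega_\sigma^2*\rho_0)(x)\le C\sigma^{-d}(1+|x|)^{-2d-4}$. For $|x|\le1$ this holds because $\rho_0$ is bounded. For $|x|>1$ we use the decay of $\rho_0(y)$ where $|y|\ge|x|/2$, and the decay of $\omega$ elsewhere. By independence,
\begin{equation}\label{eq:init}
\E\,\eps_0\le N^{-1/2}\int(\omega_\sigma^2*\rho_0)^{1/2}\le C(N\sigma^d)^{-1/2}\le C\sigma .
\end{equation}
Every trajectory $(\mu_{X_s})$ is admissible. For $2\le T\le t$, we combine \eqref{eq:HN}, Proposition \ref{prop:diss}, Jensen's inequality and Lemma \ref{lem:rate} to get
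\[
H_N(t)\le Cr(T)+CT^2\sigma^{\theta/768}+\frac{Ct}{N\sigma^{d+2}}.
\]
Let $\gamma=\theta/2304$ and $T=\min(t,2\sigma^{-\gamma})$. Then $T^2\sigma^{\theta/768}\le4\sigma^\gamma$. Since $\beta<\gamma$, we also have $r(T)\le r(t)+C\sigma^\beta$. This proves \eqref{eq:main}. For $\rho^\sigma$ we argue in the same way, with \eqref{eq:Hmf} and $\eps_0=0$.

\step{Step 3: Proof of Theorem \ref{thm:disc}.} Put $\|\bx\|^2=\frac1N\sum_i|x_i|^2$ and $\mu_j=\mu_{X_j}$. By Taylor's formula, \eqref{eq:lyap} and \eqref{eq:stein},
\[
\int V\dd\mu_{j+1}-\int V\dd\mu_j\le-\frac h2D_\sigma(\mu_j)+Ch\sigma^{-d-2}+Ch^2\sigma^{-d}D_\sigma(\mu_j)\le Ch\sigma^{-d-2}
\]
if $\sigma_0$ is small. As $\rho_0$ has compact support, $X_0,\dots,X_n$ lie almost surely in a deterministic ball $\mathcal B=\{\|\bx\|^2<C\sigma^{-d-3}\}$.

For $l\le2$ we have $\|\nabla^lk_\sigma\|_\infty\le C\sigma^{-d-l}$ and $\|\nabla^l\omega_\sigma\|_2\le C\sigma^{-d/2-l}$. On $\mathcal B$ we also have $\frac1N\sum_i|\nabla V(x_i)|^2\le C\sigma^{-d-3}$. Differentiating the defining sums and using Cauchy--Schwarz, we see that the maps
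\[
\bx\mapsto\bv(\bx)\in(\R^{Nd},\|\cdot\|),\qquad\bx\mapsto G_\sigma[\mu_{\bx}]\in L^2
\]
are bounded by $\Gamma$ and $\Gamma$-Lipschitz on $(\mathcal B,\|\cdot\|)$, where $\Gamma=C\sigma^{-2d-4}$. The assumption on $h$ gives $h\Gamma^3\le C\sigma$. For small $\sigma_0$ it also gives $h\Gamma^2\le\sigma$ and $h\Gamma\le\frac12$.

Since $\mathcal B$ is convex, $\bx\mapsto\bx+h\bv(\bx)$ is a diffeomorphism from $\mathcal B$ onto its image. The power series of the logarithm and Taylor's formula give
\begin{align*}
\log\det(I+h\nabla\bv)&\ge h\dv\bv-Nd\,h^2\Gamma^2,\\
\sum_i\big(V(x_i+h\bv_i)-V(x_i)\big)&\le h\sum_i\nabla V(x_i)\cdot\bv_i+LNh^2\Gamma^2 .
\end{align*}
We apply the change of variables formula at each step and use \eqref{eq:div}. With $t=nh$,
\[
\frac1N\KL\big(\mathrm{Law}(X_n)\|\pi^{\otimes N}\big)\le H(\rho_0)-h\,\E\sum_{j<n}D_\sigma(\mu_j)+\frac{Ct}{N\sigma^{d+2}}+C\sigma t .
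\]
Let $\bar X_s$ be the piecewise linear interpolation of the iterates, which stays in $\mathcal B$. On $[jh,(j+1)h]$ we have
\[
\|\bv(X_j)-\bv(\bar X_s)\|\le h\Gamma^2\le\sigma,\qquad|D_\sigma(\mu_j)-D_\sigma(\mu_{\bar X_s})|\le2h\Gamma^3\le C\sigma .
\]
So $(\mu_{\bar X_s})$ is admissible, and the sum may be replaced by $\int_0^tD_\sigma(\mu_{\bar X_s})\dd s$ at a cost $C\sigma t$. Since $\sigma t\le\sigma^{1/2}$, we conclude as in Step 2.

\step{Step 4: Proof of Corollary \ref{cor}.} Here \ref{A3} holds with $\theta=\frac12$, so $\beta$ can be taken to be a numerical constant. Choose
\[
\sigma=\epsilon^{1/\beta},\qquad N=\lceil\sigma^{-d-3}\rceil,\qquad h=\sigma^{6d+13},\qquad n=\big\lceil(h\epsilon)^{-1}|\log\epsilon|^{1+d/2}\big\rceil .
\]
For small $\epsilon$, Theorem \ref{thm:disc} bounds the entropy per particle by $C\epsilon$. Relative entropy with respect to a product measure is superadditive, and the particles are exchangeable. This gives the first claim. For the second, let $\|f\|_\infty\le1$ and $Z=\int f\dd\mu_{\bx}-\int f\pi$. Hoeffding's lemma implies $\int e^{NZ^2/4}\dd\pi^{\otimes N}\le\sqrt2$. The entropy inequality then gives $\E Z^2\le C\epsilon+2/N$.

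\step{Step 5: Proof of Theorem \ref{thm:loc}.} Any weak solution with datum $\rho_0$ is a $0$-solution, so it equals $\rho$ by Proposition \ref{prop:stab}. The two bounds on $H(\rho_t)$ are Lemma \ref{lem:rate}.

Fix $t\ge2$, let $T=t+1$, and take a sequence with $\sigma\to0$ and $N\sigma^{d+2}\to\infty$ along which $H_N(t)$ tends to its lower limit. By \eqref{eq:HN}, $\int_0^TD_\sigma(\mu_{X_s})\dd s$ is bounded in probability. Lemmas \ref{lem:moll} and \ref{lem:comm}, estimate \eqref{eq:init} and Proposition \ref{prop:stab} show that $\|\omega_\sigma*\mu_X-\rho\|_{L^1_{t,x}}\to0$ in probability. Being bounded, it also tends to zero in mean. Hence, along a subsequence and for some $s\in(t,T)$, the one-particle law $\E\mu_{X_s}$ converges narrowly to $\rho_s$. By \eqref{eq:HN}, superadditivity and lower semicontinuity of the entropy,
\[
\lim H_N(t)\ge\liminf H_N(s)\ge\liminf H(\E\mu_{X_s})\ge H(\rho_s)\ge H(\rho_{t+1})\ge c'r(t).
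\]
The argument for $\rho^\sigma$ is the same, with \eqref{eq:Hmf} in place of \eqref{eq:HN}.\hfill$\Box$

\appendix

\section{Existence of a regular solution to \eqref{eq:loc}}\label{app:ex}

We prove Proposition \ref{prop:ex} by approximation on balls. The computation in Step 4 is an adaptation of the $L^4$ gradient estimate of David and Perthame \cite{DP}.

\step{Step 1: Approximation.} Let $\gamma_n$ be a standard mollifier supported in $B_{1/n}$. For large $n$, define on $B_{3n}$
\[
\rho^n_0=c_n\big(\chi_n\,(\gamma_n*\rho_0)+\pi/n\big),
\]
where $c_n\to1$ makes the mass equal to one. These functions are bounded in $H^1(B_{3n})$ and converge to $\rho_0$ in $L^1$. On balls of radius $1/n$ centered in $B_{3n}$, the oscillation of $V$ is at most $C$. Hence $\rho^n_0\le C\pi^\theta$, and in the situation of \ref{L4} also $\rho^n_0\ge c\pi^{\theta'}$ on $B_n$.

For $f=\rho/\pi$, the equation with no-flux boundary condition reads
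\[
\pi\,\partial_tf=\dv(\pi^2f\nabla f)\ \text{ in }B_{3n},\qquad x\cdot\nabla f=0\ \text{ on }\partial B_{3n}.
\]
The datum is smooth, positive, and constant near the boundary. By the maximum principle, $f$ stays between two positive constants. The problem is therefore uniformly parabolic and has a global smooth solution \cite[Chapter V]{LSU}. In Steps 1--4, $\rho$ stands for the corresponding density $\rho^n$, and integrals are over $B_{3n}$. Mass is conserved and $\frac{\mathrm d}{\mathrm dt}\int\rho\log f=-\int|g(\rho)|^2$, which gives \ref{L1}. We will use the equation in the form
\begin{equation}\label{eq:nondiv}
\partial_t\rho=\rho\Delta\rho+|\nabla\rho|^2+\rho Z,\qquad Z=2\nabla\rho\cdot\nabla V+\rho\Delta V .
\end{equation}

\step{Step 2: Upper barrier.} Choose $\kappa$ with $\rho^n_0\le\kappa\pi^\theta$, and let $\bar\rho=(\alpha(t)^2\pi^2+\kappa^2\pi^{2\theta})^{1/2}$ with $\alpha(t)=\kappa+C_2t$. Then
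\[
\dv\big(\bar\rho\,g(\bar\rho)\big)=\kappa^2(1-\theta)\pi^{2\theta}\big(\Delta V-2\theta|\nabla V|^2\big).
\]
This is bounded above, and it is negative outside a fixed compact set. On that set, $\partial_t\bar\rho=C_2\alpha\pi^2/\bar\rho\ge cC_2$. So $\bar\rho$ is a supersolution if $C_2$ is large. Moreover $x\cdot\nabla(\bar\rho/\pi)\ge0$ on $\partial B_{3n}$ by \ref{A1}. The comparison principle gives \ref{L2}.

\step{Step 3: Lower barrier.} Fix $t\ge e$, let $\Lambda=\log t/\theta'\ge1$, and take $n$ so large that $\Omega=\{V<\Lambda\}\subset B_n$. Put $p=c_1(1-V/\Lambda)$. In $\Omega$ we have $|\nabla V|^2\le C\Lambda$ and $0<p\le Cc_1$. Therefore
\[
\Delta p+2\nabla p\cdot\nabla V+p\Delta V\ge-Cc_1>-1
\]
if $c_1$ is small, independently of $t$. Thus $\underline\rho_s=p/(s+t)$ is a strict subsolution of \eqref{eq:nondiv} in $\Omega$, and it vanishes on $\partial\Omega$. Since $\rho^n_0\ge c/t$ in $\Omega$, we have $\underline\rho_0<\rho^n_0$ for small $c_1$. At a first contact point the two functions and their gradients would agree, with $\Delta\rho\ge\Delta\underline\rho$ and $\partial_s\rho\le\partial_s\underline\rho$. This contradicts the strict inequality. Hence $\rho_t\ge p/(2t)$, which is \ref{L4}.

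\step{Step 4: Regularity.} On $[0,T]$, \ref{L2} gives $(1+|x|^2)\rho\le CT$. With \ref{L1}, this implies $\int_0^T\!\int(\rho^2+|\nabla\rho|^2)\le CT^2$. Consequently
\[
Y:=\int\rho\,(|\nabla\rho|^2+Z^2)\qquad\text{satisfies}\qquad\int_0^TY\dd t\le CT^3 .
\]
Let $w=\chi_n^2$, so that $|\nabla w|\le C\sqrt w$ and $|\Delta w|\le C$. With the Frobenius norm on matrices, define
\begin{gather*}
A=\int w\rho|\nabla^2\rho|^2,\qquad B=\int w\rho(\Delta\rho)^2,\qquad Q=\int w|\nabla\rho|^4,\\
I_1=\int w\,\Delta\rho\,|\nabla\rho|^2,\qquad I_2=\int w\,\nabla\rho\cdot\nabla^2\rho\,\nabla\rho .
\end{gather*}
We write $\simeq$ for equality up to an error bounded by $C(\sqrt{AY}+Y)$. Integrating by parts,
\begin{align*}
I_1+2I_2&=-\int|\nabla\rho|^2\,\nabla\rho\cdot\nabla w=\int\rho\dv\big(|\nabla\rho|^2\nabla w\big)\simeq0,\\
B-A&=\int w\rho\dv\big(\Delta\rho\,\nabla\rho-\nabla^2\rho\,\nabla\rho\big)\simeq I_2-I_1 .
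\end{align*}
Hence $I_1\simeq\frac23(A-B)$. By \eqref{eq:nondiv} and the first of these identities,
\[
\frac{\mathrm d}{\mathrm dt}\,\frac12\int w|\nabla\rho|^2=-\int(w\Delta\rho+\nabla w\cdot\nabla\rho)\,\partial_t\rho\simeq-B-I_1\simeq-\frac13B-\frac23A .
\]
Young's inequality now gives $\sup_{t\le T}\int w|\nabla\rho|^2+\int_0^TA\dd t\le CT^3$. Next,
\[
Q=-\int\rho\dv\big(w|\nabla\rho|^2\nabla\rho\big)\le CQ^{1/2}\big(T(A+Y)\big)^{1/2},
\]
so $Q\le CT(A+Y)$. Finally, \eqref{eq:nondiv} gives $\int w(\partial_t\rho)^2\le C(TA+Q+TY)$. This proves \ref{L3} on $B_n$.

\step{Step 5: Passage to the limit.} By Step 4 and the Aubin--Lions lemma, a subsequence of $\rho^n$ converges in $C([0,T];L^2(B_R))$ and weakly in $L^2(0,T;H^1(B_R))$, for all $T$ and $R$. By \ref{L2} it also converges in $C([0,T];L^1(\R^d))$. The limit is a weak solution with datum $\rho_0$. The bounds \ref{L1}--\ref{L4} pass to the limit, either pointwise or by lower semicontinuity.\hfill$\Box$

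\section{Proof of Proposition \ref{prop:aux}}\label{app:aux}

(i) The function $I(t)=\|g(\rho_t)\|_2$ lies in $L^2(0,\infty)$. Since $\nabla(\rho/\pi)=g(\rho)/\pi$, Poincar\'e's inequality on a ball $B$ gives
\begin{equation}\label{eq:locP}
\Big\|\rho_t-\frac{\rho_t(B)}{\pi(B)}\,\pi\Big\|_{L^2(B)}\le C_BI(t).
\end{equation}
For $\varphi\in C_c^\infty(B)$, it follows that $|\frac{\mathrm d}{\mathrm dt}\int\varphi\rho_t|\le C_{B,\varphi}(I+I^2)$. The oscillation of $\int\varphi\rho_s$ over $s\in[t,t+1]$ therefore tends to zero as $t\to\infty$. We can choose $s\in[t,t+1]$ with $I(s)\to0$ and apply \eqref{eq:locP} at time $s$. This gives
\[
\limsup_{t\to\infty}\Big|\int\varphi\,(\rho_t-\pi)\Big|\le\|\varphi\|_\infty\sup_s\Big|\frac{\rho_s(B)}{\pi(B)}-1\Big| .
\]
The entropy bound makes $(\rho_s)$ tight, so the right-hand side tends to zero as $B$ exhausts $\R^d$.

(ii) Suppose that the integral is finite. By \eqref{eq:Hmf}, $H(\rho^\sigma_t)$ is nonincreasing. It therefore tends to zero, and $\sum_{j\ge0}\big(2^jH(\rho^\sigma_{2^j})\big)^{1/2}<\infty$. By \eqref{eq:stein}, \eqref{eq:Hmf} and Cauchy--Schwarz, all valid for any $\sigma>0$,
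\[
\int_{2^j}^{2^{j+1}}\|v_\sigma[\rho^\sigma_t]\|_\infty\dd t\le C\sigma^{-d/2}\big(2^jH(\rho^\sigma_{2^j})\big)^{1/2}.
\]
The flow maps thus converge uniformly to a map at bounded distance from the identity. This map pushes $\rho_0$ forward to $\pi$, which contradicts $W_\infty(\rho_0,\pi)=\infty$.\hfill$\Box$

\end{document}
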